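\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[An Amir--Cambern theorem for pseudoconvex domains]{Character spaces of perturbed algebras and an Amir--Cambern theorem for pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

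\begin{abstract}
We study small perturbations of the algebra $A(\Omega)$ of a smoothly bounded pseudoconvex domain in $\bC^n$, $n\geq 2$. Below a threshold that depends on neither the domain nor the dimension, a perturbation cannot change the tangential Cauchy--Riemann equations at any strongly pseudoconvex point. The proof uses the complex geometry of the character space of the perturbed algebra.

Hence there is an absolute constant $\eps_0>0$ such that a uniform algebra within Banach--Mazur distance $1+\eps_0$ of $A(\Omega)$ is isomorphic to $A(\Omega)$ whenever $\Omega$ is strongly pseudoconvex, convex of finite type, pseudoconvex of finite type in $\bC^2$, or a product of such domains. For these domains this settles the problem of extending Rochberg's deformation theory to several variables.

Finally, the rigidity of product domains is used to show that the conclusion fails for a smooth convex domain in each dimension.
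\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Banach--Mazur distance between algebras of holomorphic functions of several variables. We will show that, for a large class of pseudoconvex domains, this distance is bounded away from $1$ by an absolute constant unless the domains are biholomorphic. This is the opposite of what happens in one variable.

For a bounded domain $\Omega\subset\bC^n$, let $A(\Omega)$ be the algebra of continuous functions on $\overline\Omega$ that are holomorphic on $\Omega$. The {\bf Banach--Mazur distance} $d(A,B)$ is the infimum of $\|S\|\|S^{-1}\|$ over all linear isomorphisms $S:A\to B$. An {\bf $\eps$-perturbation} of a Banach algebra $A$ is an associative bilinear product $\times$ on $A$ with
\[
\|f\times g-fg\|\leq\eps\|f\|\|g\|,\qquad f,g\in A,
\]
and $A$ is {\bf stable} if all sufficiently small perturbations are isomorphic to it. For uniform algebras these two ways of measuring closeness are equivalent \cite{Roch2,Jar1}.

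Nagasawa \cite{Nag} proved in 1959 that isometric uniform algebras are isomorphic. Amir \cite{Amir} and Cambern \cite{Cam} showed that for algebras of the form $C(X)$ a distance less than $2$ is enough, and Johnson \cite{John} developed a general theory of perturbations. The holomorphic case is due to Rochberg \cite{Roch1,Roch2,Roch3,Roch4}. He proved that the disc algebra is stable, whereas for finite bordered Riemann surfaces the Banach--Mazur distance recovers the usual topology on moduli. The simplest instance is the following.

\begin{example}[see \cite{Roch1}]
Let $\Omega_R=\{1<|z|<R\}$. Split $f\in A(\Omega_R)$ as $f_++f_-$ according to the nonnegative and negative powers of $z$, and put $Sf(z)=f_+(Rz/R')+f_-(z)$. Then $S$ maps $A(\Omega_R)$ onto $A(\Omega_{R'})$ and $\|S\|\|S^{-1}\|\to1$ as $R'\to R$. The two algebras are not isomorphic when $R'\neq R$.
\end{example}

This work left the problem of describing the small perturbations of $A(\Omega)$ in several variables, and of deciding whether the Banach--Mazur distance again measures the variation of complex structure; see \cite{Jar1,AbelJar,Jar4} for background. There is much to measure, since a strongly pseudoconvex domain has infinite dimensional families of inequivalent small deformations \cite{BSW}. The closest results in the literature are those of Jarosz, who showed that small perturbations of the polydisc algebra \cite{Jar3} and of the ball algebra \cite{Jar4} again consist of analytic functions. They concern two homogeneous domains and do not identify the perturbed algebra.

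We solve the problem for the following class. Call a bounded pseudoconvex domain $\Omega\subset\bC^n$, $n\geq2$, with $C^\infty$ boundary {\bf admissible} if every boundary point is a peak point for $A(\Omega)$, and the weakly pseudoconvex points lie in a countable union of smooth hypersurfaces of $\partial\Omega$. Strongly pseudoconvex domains are admissible. Every domain of finite type satisfies the second condition \cite{Cat}, and it satisfies the first if it is convex or if $n=2$ \cite{BF,Yu,Noell}. Theorem \ref{Thm:stable} says that $A(\Omega)$ is stable for every admissible $\Omega$, with one constant serving for all domains in all dimensions. Thus $\log d$ is a uniformly discrete metric on their biholomorphism classes. We do not determine the best constant.

In outline, our argument resembles the method by which Ramsey \cite{Ramsey} found the isomorphisms of free products of noncommutative disc algebras. He passes to the character space, where an isomorphism becomes a biholomorphism, applies a rigidity theorem of several complex variables, and then carries the conclusion back to the algebra. Here no isomorphism is given, so the first step is different. In Section 2 fractional linear maps, standing in for the automorphisms of the ball, put a complex structure on the characters of a perturbed algebra near any strongly pseudoconvex point. The estimates there are free of both the domain and the dimension.

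This complex structure has no evident regularity at the boundary, so the known rigidity theorems do not apply to it. Section 3 shows that it nevertheless carries a holomorphic volume form with integrable boundary values. In Section 4 we identify these boundary values. It follows that the perturbed algebra satisfies the original tangential Cauchy--Riemann equations, which gives the stability theorem.

Section 5 treats products, and there Ramsey's argument through the theorem of Ligocka and Tsyganov \cite{Lig,Tsy} applies directly. It shows that almost isometric algebras have the same factors up to a permutation. It also yields smooth convex domains whose algebras are not stable, so some condition on the weakly pseudoconvex points is needed.

\section{Characters of a perturbation}

In this section $C$ and $c$ denote positive absolute constants, and $\eps>0$ is smaller than an absolute constant. Functions with values in a finite dimensional normed space $Y$ have the supremum norm. A linear map between spaces of bounded scalar functions acts on $Y$-valued functions with the same norm, as one sees by composing with functionals on $Y$. This is why the dimension will not enter.

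Let $A$ be a uniform algebra on a compact metric space and let $X$ be its set of peak points. By Bishop's theorem \cite[Chapter II]{Gam}, $A$ sits isometrically in the algebra $C_b(X)$ of bounded continuous functions.

\begin{definition}
A subalgebra $B\subset C_b(X)$ is {\bf $\eps$-close} to $A$ if $B=TA$ for a linear map $T$ with $\|Tf-f\|\leq\eps\|f\|$ for all $f\in A$.
\end{definition}

Such an algebra is closed, and it contains $1=\lim_k\,(1-(1-T1)^k)$. The first lemma is essentially known \cite{John,Roch2,Jar1}.

\begin{lemma}\label{Lem:realize}
If $\times$ is an $\eps$-perturbation of $A$, then there is a homomorphism $T:(A,\times)\to C_b(X)$ with $\|Tf-f\|\leq C\eps\|f\|$. If $B=TA$ is $\eps$-close to $A$, $x\in X$, and $m$ is a character of $B$ with $\|m\circ T-\ev_x\|\leq\frac12$, then $m$ is evaluation at $x$.
\end{lemma}

\begin{proof}
The first Arens extension of $\times$ is an $\eps$-perturbation of $A^{**}$. The powers of a function peaking at $x$ converge weak$^*$ to an idempotent $e$ of norm one with $ef=\ev_x(f)e$ for $f\in A^{**}$. Since $\|e\times e-e\|\leq\eps$, the functional calculus gives a $\times$-idempotent $e'$ with $\|e'-e\|\leq C\eps$. The projection $f\mapsto e'\times f$ is within $C\eps$ of the rank one projection $f\mapsto ef$, so it has rank one. Thus
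\[
e'\times f=m_x(f)e',\qquad \|m_x-\ev_x\|\leq C\eps,
\]
and $m_x$ is $\times$-multiplicative by associativity. Any $\times$-multiplicative functional within $\frac12$ of $\ev_x$ extends multiplicatively to $A^{**}$ and is nonzero at $e'$, so the displayed identity shows that it is $m_x$. This uniqueness and weak$^*$ compactness make $x\mapsto m_x$ weak$^*$ continuous. Put $Tf(x)=m_x(f)$. For the second statement apply the uniqueness to the $C\eps$-perturbation $f\times g=T^{-1}(Tf\,Tg)$.
\end{proof}

From here through Theorem \ref{Thm:local}, $\Omega\subset\bC^n$ is any bounded pseudoconvex domain with smooth boundary, $n\geq2$, $A=A(\Omega)$, and $B=TA$ is $\eps$-close to $A$. Fix a strongly pseudoconvex point $p\in\partial\Omega$. All such points are peak points \cite{Noell}.

Taking a Levi polynomial as a coordinate gives holomorphic coordinates near $p$ in which $|p|=1$ and $\Omega$ has a defining function $|z|^2-1+O(|z-p|^3)$. Cut off the last term on a small scale. We get a smooth function $r$ on $\bC^n$, with real Hessian between $I$ and $3I$, such that the convex domain $D=\{r<0\}$ contains $0$ and agrees with $\Omega$ near a closed ball $\overline U$ centred at $p$. The ball may be taken as small as we like. Put $\delta=-r$ and choose $\kappa>0$ so small that the cap
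\[
K=\{z\in\overline D:\re\partial r_p(z-p)\geq-\kappa\}
\]
lies in $U$. Write $A(K)$ for the continuous functions on $K$ that are holomorphic in its interior.

\begin{lemma}\label{Lem:extend}
There are a neighbourhood $V$ of $p$ with $V\cap\overline D\subset K$, a point $z_0\in K\setminus V$, and a bounded linear map $E:A(K)\to A$ such that $|Ef-f|$ on $K$ and $|Ef-f(z_0)|$ on $\overline\Omega\setminus K$ are at most
\[
C_\Omega\sup_{K\setminus V}|f-f(z_0)|,
\]
where $C_\Omega$ does not depend on $f$.
\end{lemma}

\begin{proof}
Take a cutoff $\chi$, equal to $1$ on a small $V$, whose support meets $\overline D$ in the relative interior of $K$. The form $\alpha=(f-f(z_0))\db\chi$ is closed and continuous on $\overline D$. Henkin's integral operator \cite[Chapter V]{Range} gives $u\in C(\overline D)$ with $\db u=\alpha$ and $\|u\|\lesssim\|\alpha\|$. Its kernel is smooth off the diagonal, so each derivative of $u$ is $O(\|\alpha\|)$ on $\overline D\setminus K$. Let $\chi'$ be a cutoff supported in $U$ and equal to $1$ near $K$. Then $u\db\chi'$ is a smooth closed form on $\overline\Omega$. By Kohn's theorem \cite{Kohn}, $\db$ has a bounded linear solution operator on $\Omega$ in any given Sobolev norm. This gives $u'\in C(\overline\Omega)$ with $\db u'=u\db\chi'$ and $\|u'\|\lesssim\|\alpha\|$. Put $Ef=f(z_0)+\chi(f-f(z_0))-\chi'u+u'$.
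\end{proof}

The constant $C_\Omega$ will do no harm, because $E$ is only applied to functions that concentrate at $p$. Below, $a\in D$ is near $p$, and $o(1)$ is a quantity that tends to $0$ as $a\to p$, at a rate that may depend on $\Omega$.

Let $\ell_a=\partial r_a/\delta(a)$, and let $H_a$ be $\bC^n$ with the Hilbert norm
\[
|v|_a^2=|v|^2/\delta(a)+|\ell_a(v)|^2 .
\]
The pairing of $H_a^*$ with $H_a$ is written as a dot. Define
\[
P_a(z)=\frac1{1-\ell_a(z-a)},\qquad \varphi_a(z)=P_a(z)(z-a)\in H_a,\qquad\psi_a=E\varphi_a .
\]
Then $P_a=1+\ell_a(\varphi_a)$. Taylor's formula at $a$ gives
\[
\re\big(1-\ell_a(z-a)\big)\geq\frac12+\frac{|z-a|^2}{4\delta(a)},\qquad z\in\overline D .
\]
Hence $|P_a|\leq2$ and $|\varphi_a|_a\leq C$ on $\overline D$. On $\overline D\setminus V$ both $P_a$ and the Euclidean norm of $\varphi_a$ are $O(\delta(a))$, so $|\varphi_a-\varphi_a(z_0)|_a=o(1)$ there. Lemma \ref{Lem:extend} now gives $\|\psi_a\|\leq C$ and
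\begin{equation}\label{eq:psi}
\psi_a=\varphi_a+o(1)\ \text{ on }\overline{D\cap U},\qquad \ell_a(\psi_a)=-1+o(1)\ \text{ on }\overline\Omega\setminus K .
\end{equation}

We need a scale invariant form of Leibenzon's solution of the Gleason problem \cite[Section 6.6]{Rudin}. For $z\in K$ put $z_t=a+t(z-a)$ and
\[
L_if(z)=\int_0^1t^i\,\partial f(z_t)\,dt,\qquad i=0,1 .
\]

\begin{lemma}\label{Lem:Leib}
For $a$ near $p$, the maps $L_i:A(D\cap U)\to A(K)\otimes H_a^*$ have norm at most $C$.
\end{lemma}

\begin{proof}
By convexity we may assume that $f$ is a polynomial, with $\|f\|=1$. Since $n\geq2$, the maximum principle on the complex hyperplanes parallel to $\ker\partial r_p$ lets us assume that $z\in K\cap\partial D$. Write $v=z-a$ and $\delta=\delta(a)$. Integrating along the segment gives $|L_if(z)\cdot v|\leq2$.

If $\partial r_z(e)=0$, then $z_t+e=(1-t)a+t(z+e/t)$ and so
\[
r(z_t+e)\leq-(1-t)\delta+\frac{3|e|^2}{2t}.
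\]
Thus $D\cap U$ contains the disc through $z_t$ in the direction $e$ of radius $(\frac23t(1-t)\delta)^{1/2}$. Cauchy's estimate gives $|L_if(z)\cdot e|\leq C|e|/\sqrt\delta$.

Now let $|u|_a=1$ and write $u=\lambda v+e$ with $\partial r_z(e)=0$. We have $|\partial r_z(u)|\leq\delta+C|v|\sqrt\delta$, while Taylor's formula at $z$ gives $2\re\partial r_z(v)\geq\delta+|v|^2/2$. Therefore $|\lambda|\leq C/(1+|v|/\sqrt\delta)$ and $|e|\leq C\sqrt\delta$. So $|L_if(z)\cdot u|\leq C$.
\end{proof}

\begin{lemma}\label{Lem:divide}
The following hold for $a$ near $p$.
\begin{enumerate}
\item There is a linear map $S:A\to A\otimes H_a^*$ with $\|S\|\leq C$ and
\[
\|f-f(a)-Sf\cdot\psi_a\|\leq\eps\|f\| .
\]
\item For each $g\in A\otimes H_a^*$ there is an alternating bilinear form $h$ on $H_a$, with coefficients in $A$, such that $\|h\|\leq C\|g\|$ and
\[
\|g-h(\psi_a,\cdot)\|\leq C\|g\cdot\psi_a\|+\eps\|g\| .
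\]
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the subscript $a$ and put $Q=1+\ell(\psi)$. On $K$ we have $f-f(a)=L_0f\cdot(z-a)$ and $1-P^2=-(1+P)\ell(\varphi)$. Hence
\[
f-f(a)=\big(PL_0f-(1+P)(f-f(a))\ell\big)\cdot\varphi .
\]
Next regard $g$ as a holomorphic $1$-form, and put $s=g\cdot\varphi$ and $h_0(z)=\int_0^1t\,d(Pg)(z_t)\,dt$. Lemma \ref{Lem:Leib} gives $\|h_0\|\leq C\|g\|$ on $K$. Differentiating $s=Pg\cdot(z-a)$ and integrating along the segment gives $Pg=h_0(z-a,\cdot)+L_0s$. Also $\ell(\varphi)g=(\ell\wedge g)(\varphi,\cdot)+s\ell$. Writing $g=P^3g+(1-P^3)g$, we obtain on $K$
\[
g=\big(Ph_0-(1+P+P^2)\,\ell\wedge g\big)(\varphi,\cdot)+P^2L_0s-(1+P+P^2)s\ell .
\]
Now define
\[
Sf=E(PL_0f)-(1+Q)(f-f(a))\ell,\qquad h=E(Ph_0)-(1+Q+Q^2)\,\ell\wedge g .
\]
Since $P=o(1)$ on $K\setminus V$, the two identities, Lemma \ref{Lem:extend} and \eqref{eq:psi} give the required estimates on $K$. Off $K$, up to errors $o(1)\|f\|$ and $o(1)\|g\|$, we have $Sf=-(f-f(a))\ell$ and $h=-\ell\wedge g$. So there $Sf\cdot\psi=f-f(a)$ and $g-h(\psi,\cdot)=-(g\cdot\psi)\ell$, up to errors of the same kind.
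\end{proof}

Put $Z_a=T\psi_a\in B\otimes H_a$. As in Gleason's theorem on finitely generated maximal ideals \cite{Gleason}, these functions are coordinates on the character space of $B$.

\begin{proposition}\label{Prop:chart}
For $a$ near $p$ and $|z-a|_a<c$ there is exactly one character $\iota_a(z)$ of $B$ that sends $Z_a$ to $\varphi_a(z)$. It depends holomorphically on $z$, and $\|\iota_a(z)\circ T-\ev_z\|\leq C\eps$.
\end{proposition}

\begin{proof}
Let $\lambda=\varphi_a(z)$ and consider the ideal $I=\{G\cdot(Z_a-\lambda):G\in B\otimes H_a^*\}$. Given $R=G\cdot(Z_a-\lambda)$, apply Lemma \ref{Lem:divide}(2) to $g=T^{-1}G$ and put $G'=G-(Th)(Z_a-\lambda,\cdot)$. As $Th$ is alternating, $R=G'\cdot(Z_a-\lambda)$. Moreover
\[
\|G'\|\leq C\|R\|+C(\eps+|\lambda|_a)\|G\|\leq C\|R\|+\tfrac12\|G\|
\]
if $c$ is small. By iteration we may assume that $\|G\|\leq C\|R\|$. The function $g\cdot(\psi_a-\lambda)\in A$ is then within $C\eps\|R\|$ of $R$, and by \eqref{eq:psi} its modulus at $z$ is at most $C\eps\|R\|$. Consequently
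\begin{equation}\label{eq:ideal}
|f(z)|\leq\|f-R\|+C\eps\|R\|,\qquad f\in A,\ R\in I .
\end{equation}
In particular $1\notin I$.

The map $T_\lambda f=f(a)+T(Sf)\cdot(Z_a-\lambda)$ from $A$ to $B$ is within $C(\eps+|\lambda|_a)$ of $T$, so it is invertible. Hence $I$ has codimension one. It is the kernel of the character $F\mapsto(T_\lambda^{-1}F)(a)$, which is holomorphic in $\lambda$. If this character takes the value $\mu$ at $Tf$, then \eqref{eq:ideal} applied to $f-\mu$ and $R=Tf-\mu$ gives $|f(z)-\mu|\leq C\eps\|f\|$.
\end{proof}

For $F\in B$ let $\widehat F(a)$ be the value at $F$ of $\iota_a(a)$, the only character that annihilates $Z_a$.

\begin{theorem}\label{Thm:structure}
There is a ball $U_0\Subset V$ about $p$, and a smooth complex structure on $M=D\cap U_0$ in which every $\widehat F$ is holomorphic, with the following properties.
\begin{enumerate}
\item $|\widehat{Tf}-f|\leq C\eps\|f\|$ on $M$, and $\widehat F$ extends continuously to $\partial D\cap U_0$ with boundary values $F$.
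\item For $a\in M$ the map $\widehat Z_a$ is a chart at $a$, and $|\widehat Z_a-\varphi_a|_a\leq\frac12|\varphi_a|_a$ on $M$.
\item If $\Lambda=-\log\delta$, then in the new structure $\omega=\ddb\Lambda$ is a K\"ahler metric, uniformly comparable at each point $a$ to $|\cdot|_a$, and $i\partial\Lambda\wedge\db\Lambda\leq2\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $a$ near $p$, let $|b-a|_a<c$, and measure all derivatives in $H_a$. The first two derivatives of $r/\delta(a)$ at $b$ are bounded by $C$, and each higher derivative is $o(1)$. So the derivatives of $b\mapsto\ell_b$ of order at most three are bounded by $C$. With $w=b-a$ we have
\[
\varphi_b=\frac{\varphi_a-P_aw}{P_a-\ell_b(\varphi_a-P_aw)},\qquad P_a=1+\ell_a(\varphi_a),
\]
and the denominator is $1+O(|w|_a)$. Thus $\varphi_b(z)$ is a function of $b$ and $\varphi_a(z)$ whose $C^3$ norm is at most $C$. It follows that the $b$-derivatives of $\varphi_b$ of order at most two are bounded by $C$ on $K$ and oscillate by $o(1)$ on $K\setminus V$. By Lemma \ref{Lem:extend}, the same derivatives of $\psi_b$ are bounded by $C$ on $\overline\Omega$ and differ from those of $\varphi_b$ by $o(1)$ on $K$.

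After decreasing $c$, Proposition \ref{Prop:chart} and Cauchy's estimates show that the smooth map
\[
(b,z)\mapsto P_b(z)^{-1}\,\iota_a(z)(Z_b),\qquad |b-a|_a<c,\ |z-a|_a<2c,
\]
is within $C\eps$ of $z-b$ in $C^2$. By the contraction principle it has a zero $z=\zeta_a(b)$, where $\zeta_a$ is smooth, $\zeta_a(a)=a$, and $\zeta_a$ is within $C\eps$ of the identity in $C^2$. The character $\iota_a(\zeta_a(b))$ annihilates $Z_b$, so it is $\iota_b(b)$. Therefore every $\widehat F$ is a holomorphic function of $\zeta_a$ on this ball, and $\widehat Z_a=\varphi_a\circ\zeta_a$. These two facts show that the charts $\zeta_a$ are holomorphically compatible.

The estimate in (1) is part of Proposition \ref{Prop:chart}. If $a\to x\in\partial D\cap U_0$, then any weak$^*$ cluster point $m$ of $\iota_a(a)$ has $\|m\circ T-\ev_x\|\leq C\eps$, so it is evaluation at $x$ by Lemma \ref{Lem:realize}.

For (2), the formula $b-a=\varphi_a(b)/(1+\ell_a\varphi_a(b))$ gives $|\varphi_a(b)|_a\geq\frac12\min(1,|b-a|_a)$. Now use $|\zeta_a(b)-b|_a\leq C\eps|b-a|_a$ when $|b-a|_a<c$, and use (1) and \eqref{eq:psi} otherwise.

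In the original structure, the Levi form of $\Lambda$ at $a$ is the Levi form of $r/\delta(a)$ plus $|\ell_a|^2$. It lies between $\frac12|\cdot|_a^2$ and $\frac32|\cdot|_a^2$, and it dominates $|\partial\Lambda_a|^2=|\ell_a|^2$. Composing with $\zeta_a^{-1}$ changes the first two derivatives of $\Lambda$ at $a$ by at most $C\eps$. This proves (3).
\end{proof}

\section{Holomorphic volume forms}

In this section constants may depend on $\Omega$ and $B$, and complex analysis on $M$ refers to the new structure.

Applying $T$ to a high power of a function peaking at $p$ shows that for every neighbourhood $U'$ of $p$ there is $F\in B$ with
\begin{equation}\label{eq:peak}
|F(p)|>\tfrac34\qquad\text{and}\qquad|\widehat F|<\tfrac14\ \text{ on }M\setminus U' .
\end{equation}
Take such an $F$ for some $U'\Subset U_0$, and let $N$ be the component of $\{|\widehat F|>\frac12\}$ that contains all points of $D$ near $p$. By Theorem \ref{Thm:structure}(3), the bounded function $\rho_0=-e^{-\Lambda/4}$ is strictly plurisubharmonic. Also $\rho=\max(\rho_0,-\log|2\widehat F|)$ is continuous, negative and plurisubharmonic on $N$, and $\{\rho\leq-t\}$ is compact for $t>0$. So $\rho_0-\log(-\rho)$ is a continuous strictly plurisubharmonic exhaustion, and $N$ is Stein.

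Let $u$ be the regularized relative extremal function of a closed coordinate ball in $N$. It is plurisubharmonic, $-1\leq u<0$, and $u\geq C\rho$. The measure $(\ddb u)^n$ is supported on the ball and so is finite \cite{BT}. As $N$ is Stein, $u$ is the decreasing limit of smooth plurisubharmonic functions $u_j$ \cite{FN}. We will prove two estimates involving $u$, and in each of them the exact rate $1/\eta$ is essential. The first uses repeated integration by parts in the manner of \cite{Blocki}.

\begin{lemma}\label{Lem:Hardy}
For $0<\eta\leq\frac12$ we have $\int_N(-u)^{n+\eta}\,\omega^n\leq C/\eta$.
\end{lemma}

\begin{proof}
Fix $t>0$ and let $v=\max(-u_j-t,0)$. This is a Lipschitz function with $v\leq1$, supported in the compact set $N_t=\{C\rho\leq-t\}$. Let $s>1$ and $R=(\ddb u_j)^k\wedge\omega^{n-1-k}$, where $0\leq k\leq n-1$. By Stokes' theorem, the Cauchy--Schwarz inequality and Theorem \ref{Thm:structure}(3),
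\begin{align*}
\int v^s\omega\wedge R&=-s\int v^{s-1}\,i\partial v\wedge\db\Lambda\wedge R\\
&\leq s\Big(\int_{v>0}v^{s-2}\,i\partial v\wedge\db v\wedge R\Big)^{1/2}\Big(2\int v^s\omega\wedge R\Big)^{1/2}.
\end{align*}
Integrate $(v+\lambda)^{s-1}-\lambda^{s-1}$ by parts against $\ddb u_j\wedge R$ and let $\lambda\downarrow0$. This gives
\[
(s-1)\int_{v>0}v^{s-2}\,i\partial v\wedge\db v\wedge R=\int v^{s-1}\,\ddb u_j\wedge R .
\]
Hence
\[
\int v^s\omega\wedge R\leq\frac{2s^2}{s-1}\int v^{s-1}\,\ddb u_j\wedge R .
\]
Use this with $s=n+\eta-k$ for $k=0,\dots,n-1$. Only the last constant is unbounded as $\eta\to0$, so
\[
\int v^{n+\eta}\omega^n\leq\frac C\eta\int_{N_t}(\ddb u_j)^n .
\]
The measures $(\ddb u_j)^n$ converge weakly to $(\ddb u)^n$ \cite{BT}. Let $j\to\infty$ and then $t\to0$.
\end{proof}

The second estimate uses the method of Berndtsson and Charpentier \cite{BC}; see \cite{Chen} for its use with the relative extremal function. We need H\"ormander's theorem in the following form \cite{Dem}. Suppose that, on a Stein manifold, $w$ is plurisubharmonic and $\ddb w\geq\gamma$ for a K\"ahler form $\gamma$. Then for each closed $(n,1)$-form $\alpha$, the minimal solution of $\db v=\alpha$ in $L^2(e^{-w})$ exists and satisfies
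\[
\int|v|^2e^{-w}\leq\int|\alpha|_\gamma^2e^{-w},
\]
provided the right side is finite. Here the volume form of $\gamma$ is understood. The left side does not depend on the metric, since $v$ is an $(n,0)$-form.

\begin{lemma}\label{Lem:form}
There is a holomorphic $n$-form $\Theta\not\equiv0$ on $N$ such that
\[
\int_N|\Theta|_\omega^2\,(-u)^{\eta-1}\,\omega^n\leq C/\eta,\qquad 0<\eta\leq\tfrac12 .
\]
\end{lemma}

\begin{proof}
Take a chart $\zeta$ centred at a point of $N$, and a cutoff $\chi$ supported in the chart and equal to $1$ near the centre. Put $f=\chi\,d\zeta_1\wedge\dots\wedge d\zeta_n$ and $w=C_0\rho_0+2n\chi\log|\zeta|$, where $C_0$ is so large that $w-\rho_0$ is plurisubharmonic. Let $N'\Subset N$ be a Stein open set containing $\supp\chi$, and let $v$ be the minimal solution of $\db v=\db f$ in $L^2(N',e^{-w})$. Then $\int_{N'}|v|^2e^{-w}\leq C$ independently of $N'$. The singularity of $w$ forces $v$ to vanish at the centre.

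For large $j$ the function $\theta=-\log(-u_j)$ is smooth near $\overline{N'}$, and $i\partial\theta\wedge\db\theta\leq\ddb\theta$. It is bounded above on $\supp\chi$, uniformly in $j$ and $N'$. Let $s=1-\eta$ and $\gamma=\ddb(\rho_0+s\theta)$, so that $|s\db\theta|_\gamma^2\leq s$. The form $e^{s\theta}v$ is orthogonal to the holomorphic forms in $L^2(N',e^{-w-s\theta})$, so it is the minimal solution of its own $\db$-equation. Therefore
\[
\int_{N'}|v|^2e^{s\theta-w}\leq\int_{N'}|\db f+s\db\theta\wedge v|_\gamma^2\,e^{s\theta-w}\leq s\int_{N'}|v|^2e^{s\theta-w}+C,
\]
where $C$ bounds the integral over $\supp\chi$. Since $w$ is bounded above, letting $j\to\infty$ gives the stated estimate on $N'$ for the holomorphic form $f-v$. This form does not depend on $\eta$ and agrees with $f$ at the centre. Exhaust $N$ by such sets $N'$, and use Montel's theorem and Fatou's lemma.
\end{proof}

Let $U_1$ be a ball about $p$ such that $N$ contains the part of $D$ in a neighbourhood of $\overline U_1$. Put $\Gamma=\partial D\cap U_1$ and $q=2n/(n+1)$, and note that $q>1$. On $\Gamma$ the symbol $\db r$ has its original meaning.

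\begin{theorem}\label{Thm:boundary}
There is an $n$-form $\Theta_b$ on $\Gamma$, with coefficients in $L^q$, such that $\Theta_b\wedge\db r=0$, the point $p$ lies in the support of $\Theta_b$, and
\begin{equation}\label{eq:closed}
\int_\Gamma F\,\Theta_b\wedge d\beta=0
\end{equation}
for all $F\in B$ and all smooth compactly supported $(n-2)$-forms $\beta$ on $\Gamma$.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{Lem:form} and \ref{Lem:Hardy} by H\"older's inequality, with weights $\frac{n+\eta}{n+1}$ and $\frac{1-\eta}{n+1}$. The powers of $u$ cancel, leaving
\[
\int_N|\Theta|_\omega^{2(n+\eta)/(n+1)}\,\omega^n\leq C/\eta .
\]
Put $\alpha=|\Theta|_\omega\,\delta^{-(n+1)/2}$. The volume form $\omega^n$ is comparable to $\delta^{-n-1}dV$, where $dV$ is Lebesgue measure, and $\alpha^q\leq1+\alpha^{2(n+\eta)/(n+1)}$. Hence
\begin{equation}\label{eq:Abel}
\eta\int_N\alpha^q\,\delta^{\eta-1}\,dV\leq C,\qquad0<\eta\leq\tfrac12 .
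\end{equation}
For $x\in\Gamma$ and $t$ near $1$, $\delta(tx)$ is comparable to $1-t$. If $\|\alpha(t\,\cdot)\|_{L^q(\Gamma)}$ tended to infinity as $t\uparrow1$, then so would the left side of \eqref{eq:Abel} as $\eta\to0$. So these norms are bounded along some sequence $t_j\uparrow1$.

Let $\Theta_t$ be the pullback of $\Theta$ to $\Gamma$ under $x\mapsto tx$. At $tx$ a Euclidean unit vector has $\omega$-length $O(\delta^{-1})$, and it has length $O(\delta^{-1/2})$ if it is complex tangent to $\Gamma$ at $x$. So the coefficients of $\Theta_t$ are $O(\alpha)$, and its values on $n$ complex tangent vectors are $O(\delta^{1/2}\alpha)$. Passing to a subsequence, $\Theta_{t_j}$ converges weakly in $L^q$ to a form $\Theta_b$ that vanishes on the complex tangent spaces. That is, $\Theta_b\wedge\db r=0$. The form $\widehat F\Theta$ is holomorphic of top degree, hence closed, and $\widehat F(tx)\to F(x)$ locally uniformly. This gives \eqref{eq:closed}.

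Suppose that $\Theta_b$ vanishes near $p$. Choose a cutoff $\chi$ supported in $U_1$, equal to $1$ on a neighbourhood $U'$ of $p$, with $\chi\Theta_b=0$. Take $F$ as in \eqref{eq:peak}, and then $a\in D\cap U'$ with $|\widehat F(a)|>\frac12$ and $\Theta(a)\neq0$. In orthonormal coordinates on $H_a$, let $s_j$ be the conjugates of the components of $\varphi_a$ and let $W_j$ be the components of $\widehat Z_a$. By Theorem \ref{Thm:structure}(2), the function $\Phi=\sum s_jW_j$ satisfies $|\Phi|\geq\frac12|\varphi_a|_a^2$. So the Cauchy--Fantappi\`e form
\[
\tau=\Phi^{-n}\sum_{j=1}^n(-1)^{j-1}s_j\bigwedge_{l\neq j}ds_l
\]
is smooth off $a$ and continuous up to $\Gamma$. For every holomorphic $n$-form $\Theta'$, the form $\Theta'\wedge\tau$ is closed off $a$, because $\sum W_j\,\db(s_j/\Phi)=0$. Its integral over a small sphere about $a$ is a nonzero constant times the coefficient of $\Theta'(a)$ in the chart $W$ \cite[Chapter IV]{Range}.

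Apply Stokes' theorem to $\chi\widehat F^k\Theta\wedge\tau$ on $t_jD$ with a small ball about $a$ removed. The integral over $\partial(t_jD)$ tends to $0$, since $\chi\Theta_b=0$. The Euclidean coefficients of $\Theta$ are $O(\alpha\delta^{-1/2})$, which is integrable by \eqref{eq:Abel} with $\eta=\frac12$. Thus
\[
|\widehat F(a)|^k\leq C\int_N|\widehat F|^k\,|d\chi\wedge\Theta\wedge\tau|\leq C4^{-k}
\]
for all $k$, a contradiction.
\end{proof}

\section{The stability theorem}

We now return to the original complex structure and identify $\Theta_b$. The idea is that on functions concentrated near a boundary point, $T$ acts on average as a multiplication operator.

\begin{proposition}\label{Prop:type}
There is $h\in L^q(\Gamma)$ such that $\Theta_b=h\,dz_1\wedge\dots\wedge dz_n$.
\end{proposition}

\begin{proof}
The forms $dz_1,\dots,dz_n$ are linearly independent at each point of $\Gamma$, so it suffices to show that $\Theta_b\wedge dz_j=0$ for each $j$. For $\xi\in\Gamma$ let
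\[
Q_\xi(z)=\sum r_l(\xi)(z_l-\xi_l)+\tfrac12\sum r_{lm}(\xi)(z_l-\xi_l)(z_m-\xi_m)
\]
be the Levi polynomial, and let $\mathcal L_\xi(y,y')=\sum r_{l\bar m}(\xi)y_l\overline{y'_m}$. Taylor's formula gives
\begin{align*}
2\re Q_\xi(z)&=r(z)-\mathcal L_\xi(z-\xi,z-\xi)+O(|z-\xi|^3),\\
d\overline Q_\xi(z)-\db r(z)&=-\sum r_{l\bar m}(z)(z_l-\xi_l)\,d\bar z_m+O(|z-\xi|^2).
\end{align*}
We may suppose that $U$ was chosen so small that $\re Q_\xi(z)\leq-|z-\xi|^2/8$ on $K$. For large $k$ put $e_\xi=\exp(kQ_\xi)$ and $f_\xi=Ee_\xi$. By Lemma \ref{Lem:extend}, $f_\xi$ equals $e_\xi$ on $K$ and $0$ off $K$, up to errors that are uniformly exponentially small in $k$.

Apply \eqref{eq:closed} to the function $Tf_\xi$ and the form $(z_j-\xi_j)\bar e_\xi\beta$. Since $\Theta_b\wedge\db r=0$, we get
\[
\int_\Gamma(Tf_\xi)\,\bar e_\xi\,\Theta_b\wedge\Big[dz_j\wedge\beta+(z_j-\xi_j)\big(d\beta+k(d\overline Q_\xi-\db r)\wedge\beta\big)\Big]=0 .
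\]
Multiply by $k^{n-1/2}$, integrate over $\xi\in\Gamma$, and carry out the $\xi$-integration first. The bracket is $O(1+k|z-\xi|^2)$, so the inner integral is $O(|\Theta_b(z)|)$ uniformly in $k$. We compute its limit at a fixed $z\in\Gamma$.

Representing $f\mapsto Tf(z)-f(z)$ by a measure of norm at most $\eps$, write
\[
Tf(z)=\mu(z)f(z)+\int f\,d\nu_z,\qquad|\mu(z)-1|\leq\eps,\quad\nu_z(\{z\})=0 .
\]
The function $\mu(z)=\lim_kTf_z(z)$ is Borel. Since $|y-\xi|^2+|z-\xi|^2\geq\frac12|y-z|^2$, the contribution of $\nu_z$ to the inner integral is, apart from exponentially small errors, at most a constant times
\[
|\Theta_b(z)|\int_Ke^{-k|y-z|^2/32}\,d|\nu_z|(y).
\]
This tends to $0$. In the remaining term substitute $y=\sqrt k(z-\xi)$. Its limit is
\[
\mu(z)\int_{T_z\Gamma}e^{-\mathcal L_z(y,y)}\,\Theta_b\wedge\Big(dz_j-y_j\sum r_{l\bar m}(z)y_l\,d\bar z_m\Big)\wedge\beta\ dy .
\]
Write $y=y'+y''$, where $y'$ is complex tangent and $y''\in T_z\Gamma$ is $\mathcal L_z$-orthogonal to the complex tangent space. The product of $\Theta_b$ with a $1$-form depends only on the restriction of that form to the complex tangent space, so $y_l$ may be replaced by $y'_l$ in the sum. The second term is then a holomorphic polynomial in $y'$ that vanishes at $y'=0$. The weight is invariant under $y'\mapsto e^{it}y'$, so this term integrates to zero.

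Dominated convergence now gives $\int_\Gamma\mu w\,\Theta_b\wedge dz_j\wedge\beta=0$, where $w(z)=\int_{T_z\Gamma}e^{-\mathcal L_z(y,y)}dy$. As $\beta$ is arbitrary and $\mu w$ never vanishes, $\Theta_b\wedge dz_j=0$ almost everywhere.
\end{proof}

Recall that a locally integrable function $g$ on a hypersurface is {\bf CR} if $\int g\,dz_1\wedge\dots\wedge dz_n\wedge d\beta=0$ for all test forms $\beta$.

\begin{theorem}\label{Thm:local}
There is an absolute constant $\eps>0$ with the following property. If $\Omega\subset\bC^n$, $n\geq2$, is a smoothly bounded pseudoconvex domain and $B$ is $\eps$-close to $A(\Omega)$, then every $F\in B$ is CR on the strongly pseudoconvex part of $\partial\Omega$.
\end{theorem}

\begin{proof}
Every smallness condition on $\eps$ so far has been absolute. We show that $F$ is CR near $p$. By \eqref{eq:closed} and Proposition \ref{Prop:type}, $hF^k$ is a CR function in $L^q(\Gamma)$ for every $k\geq0$.

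We use the $L^q$ form of Lewy's extension theorem; see \cite{MP}. It gives a ball $U_2$ about $p$ such that each CR function $g\in L^q(\Gamma)$ is, almost everywhere on $\Gamma\cap U_2$, the nontangential limit of a holomorphic function $\tilde g$ on $D\cap U_2$, with $|\tilde g(z)|\leq C_z\|g\|_q$. Let $h_k$ be the extension of $hF^k$. Then $h_0\not\equiv0$, because $p\in\supp h$. Privalov's uniqueness theorem, applied on transversal complex lines, shows that $h\neq0$ almost everywhere near $p$ and that $h_0h_{k+1}=h_1h_k$. So the function $G=h_1/h_0$ satisfies
\[
|h_0(z)|\,|G(z)|^k=|h_k(z)|\leq C_z\|h\|_q\|F\|^k
\]
wherever $h_0(z)\neq0$. Letting $k\to\infty$ gives $|G|\leq\|F\|$. Hence $G$ extends to a bounded holomorphic function on $D\cap U_2$ with boundary values $F$, and $F$ is CR near $p$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Thm:stable}
There are absolute constants $\eps_0>0$ and $C$ such that the following hold for every admissible domain $\Omega$, in any dimension $n\geq2$.
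\begin{enumerate}
\item The only algebra that is $\eps_0$-close to $A(\Omega)$ is $A(\Omega)$.
\item If $\times$ is an $\eps$-perturbation of $A(\Omega)$ with $\eps\leq\eps_0$, then there is an algebra isomorphism $T:(A(\Omega),\times)\to A(\Omega)$ with $\|T-\id\|\leq C\eps$.
\item Every uniform algebra $B$ with $d(A(\Omega),B)<1+\eps_0$ is isometrically isomorphic to $A(\Omega)$ as an algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B=TA(\Omega)$ be $\eps_0$-close to $A(\Omega)$ and let $F\in B$. Since every boundary point is a peak point, $F$ is continuous on $\partial\Omega$. Let $\Sigma$ be the complement of the largest open set on which $F$ is CR. By Theorem \ref{Thm:local}, $\Sigma$ is covered by countably many compact pieces of smooth hypersurfaces of $\partial\Omega$. If $\Sigma$ were nonempty, Baire's theorem would place a nonempty relatively open part of it in one hypersurface. But a continuous function that is CR off a smooth hypersurface is CR, as the boundary terms from the two sides cancel. So $F$ is CR on $\partial\Omega$. This boundary is connected, since $\Omega$ is pseudoconvex and $n\geq2$, and the Hartogs--Bochner theorem gives $F\in A(\Omega)$. Thus $T$ maps $A(\Omega)$ into itself. It is onto because $\|T-\id\|<1$. This proves (1), and (2) follows from Lemma \ref{Lem:realize} after decreasing $\eps_0$.

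To deduce (3) we use the ultraproduct argument of Jarosz \cite{Jar2}. We claim that for each $\eps>0$ there is $\eps'>0$ with the following property. If $S$ is a linear isomorphism between any two uniform algebras and $\|S\|,\|S^{-1}\|\leq1+\eps'$, then $S1$ is invertible and
\[
f\times g=S^{-1}\big((S1)^{-1}Sf\,Sg\big)
\]
is an $\eps$-perturbation. Otherwise take the ultraproduct of a sequence of counterexamples with $\eps'\to0$. It is a surjective isometry $S$ between uniform algebras, so $S1$ is invertible and $(S1)^{-1}S$ is multiplicative \cite{Nag}. This contradicts the choice of the sequence. Finally, $(S1)^{-1}S$ carries $\times$ to the product of the target algebra, and isomorphisms of uniform algebras are isometric. So (3) follows from (2) after decreasing $\eps_0$ again.
\end{proof}

\section{Product domains}

In this last section we pass to products and then show that admissibility cannot be dropped. Two known results are needed. If $\Omega$ is smoothly bounded and pseudoconvex, then the character space of $A(\Omega)$ is $\overline\Omega$ \cite{HS}. A biholomorphism between products of bounded domains with $C^2$ boundaries is, after a permutation of the factors, a product of biholomorphisms \cite{Lig,Tsy}. The second result is the one on which \cite{Ramsey} rests.

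\begin{theorem}\label{Thm:product}
With a smaller absolute constant $\eps_0$, Theorem \ref{Thm:stable} holds for every product $\Omega=\Omega_1\times\dots\times\Omega_m$ of admissible domains.
\end{theorem}

\begin{proof}
As before, it is enough to prove (1). The set of peak points of $A=A(\Omega)$ is $X=\prod\partial\Omega_i$. Let $B=TA$ be $\eps$-close to $A$, and consider a slice $Y=\partial\Omega_1\times\{x'\}$ of $X$. It is a peak set for $A$, so its indicator $1_Y$ lies in $A^{\perp\perp}\subset C(X)^{**}$. The element $T^{**}1_Y$ of the algebra $B^{\perp\perp}$ is within $\eps$ of $1_Y$. Its iterates under the polynomial $3x^2-2x^3$ converge to $1_Y$, so $1_Y\in B^{\perp\perp}$. By Glicksberg's theorem \cite[Section II.12]{Gam}, the restriction $B|_Y$ is closed and its supremum norm is the quotient norm.

Define $T_Y:A(\Omega_1)\to B|_Y$ by $T_Yg=T(g\otimes1)|_Y$, so that $\|T_Yg-g\|\leq\eps\|g\|$. Any $G\in B|_Y$ equals $(Tf)|_Y$ for some $f$ with $\|f\|\leq2\|G\|$, and then $\|G-T_Y(f|_Y)\|\leq4\eps\|G\|$. By successive approximation $T_Y$ is onto. So $B|_Y$ is $\eps$-close to $A(\Omega_1)$, and it equals $A(\Omega_1)$ by Theorem \ref{Thm:stable}.

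The same holds for the slices in the other directions. Hence the iterated Poisson integral of any $F\in B$ is holomorphic in each variable and continuous on $\overline\Omega$. Thus $B\subset A$, and again $B=A$.
\end{proof}

\begin{corollary}
Let $\Omega=\prod_{i=1}^m\Omega_i$ and $\Omega'=\prod_{j=1}^{m'}\Omega'_j$ be products of admissible domains. Then $d(A(\Omega),A(\Omega'))<1+\eps_0$ if and only if $m=m'$ and there is a permutation $\sigma$ such that each $\Omega_i$ is biholomorphic to $\Omega'_{\sigma(i)}$ by a map that extends to a homeomorphism of the closures.
\end{corollary}

\begin{proof}
One direction is clear. For the other, Theorem \ref{Thm:product} gives an algebra isomorphism $\Psi:A(\Omega)\to A(\Omega')$. Let $h$ and $k$ be the images of the coordinate maps under $\Psi$ and $\Psi^{-1}$. Restricting characters to the factors shows that $h(\overline{\Omega'})\subset\overline\Omega$ and $k(\overline\Omega)\subset\overline{\Omega'}$. On the Shilov boundaries $h$ and $k$ are mutually inverse, so no component $h_i:\overline{\Omega'}\to\overline\Omega_i$ is constant. By the maximum principle, $h_i$ cannot send an interior point to a peak point. Thus $h(\Omega')\subset\Omega$, and likewise $k(\Omega)\subset\Omega'$. The compositions $h\circ k$ and $k\circ h$ are holomorphic and are the identity on the Shilov boundaries, hence everywhere. So $h$ is a biholomorphism and a homeomorphism of the closures. It splits by the theorem of Ligocka and Tsyganov.
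\end{proof}

When part of the boundary is itself a product, deformations in one variable reappear. The operator below is the classical Faber operator of an ellipse.

\begin{example}
Let $n\geq2$ and let $\bB$ be the unit ball of $\bC^{n-1}$. Choose a smooth convex function $\vartheta$ on $[0,\infty)$ that vanishes exactly on $[0,1]$, and define $R>1$ by $\vartheta(R^2)=1$. For $0\leq t<\frac12$, the map $J_t(\zeta)=\zeta+t/\zeta$ takes $\{|\zeta|\geq1\}$ conformally onto the complement of an open ellipse $\Delta_t$. Put $g_t=\vartheta(|J_t^{-1}|^2)$ off $\Delta_t$ and $g_t=0$ on $\Delta_t$, and let
\[
\Omega_t=\{(w,z)\in\bC\times\bC^{n-1}:g_t(w)+|z|^2<1\}.
\]
These domains are smoothly bounded and pseudoconvex, and $\Omega_0$ is convex. The boundary is strongly pseudoconvex where $w\notin\overline\Delta_t$. Together with the maximum principle in $w$, this shows that the Shilov boundary is the complement in $\partial\Omega_t$ of $Y_t=\Delta_t\times\partial\bB$. We claim that
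\[
d(A(\Omega_0),A(\Omega_t))\leq\frac{1+2t}{1-2t},
\]
while the algebras $A(\Omega_t)$ are pairwise non-isomorphic.

Let $t>0$. For $f\in A(\Omega_0)$ the function $f(\zeta,z)+f(t/\zeta,z)-f(0,z)$ is invariant under $\zeta\mapsto t/\zeta$, so it equals $F(J_t(\zeta),z)$ for some $F\in A(\Omega_t)$. Every $F$ arises in this way, with $f$ the part of the Laurent series of $F(J_t(\zeta),z)$ having nonnegative powers of $\zeta$. When $|\zeta|\geq1$, the Schwarz lemma gives $|f(t/\zeta,z)-f(0,z)|\leq2t\|f\|$. So $\big|\|F\|-\|f\|\big|\leq2t\|f\|$, which proves the estimate.

An isomorphism of $A(\Omega_t)$ onto $A(\Omega_s)$ induces a homeomorphism $h:\overline\Omega_s\to\overline\Omega_t$ of character spaces that is biholomorphic in the interior. It preserves the topological and Shilov boundaries, so it takes $Y_s$ onto $Y_t$. The hull of $Y_t$ with respect to $A(\Omega_t)$ is $\overline\Delta_t\times\overline\bB$. Hence $h$ restricts to a biholomorphism of $\Delta_s\times\bB$ onto $\Delta_t\times\bB$. By the theorem of Ligocka and Tsyganov it has the form $(u(w),v(z))$; the factors are not exchanged when $n=2$, because $h(Y_s)=Y_t$. By analytic continuation, $h$ and $h^{-1}$ have this form everywhere.

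It follows that $J_t^{-1}\circ u\circ J_s$ is an automorphism of the annulus $1<|\zeta|<R$ that preserves the inner circle. It is therefore a rotation, and
\[
u(J_s(\zeta))=\lambda\zeta+\frac t{\lambda\zeta},\qquad|\lambda|=1 .
\]
In the Laurent series of the left side, the coefficient of $\zeta^{-1}$ is $s$ times the coefficient of $\zeta$. So $t=\lambda^2s$, and $s=t$. In particular, the algebra of the smooth convex domain $\Omega_0$ is not stable.
\end{example}

\end{document}
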